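\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NDP}{\textsf{NDP}\xspace}
\newcommand{\EDP}{\textsf{EDP}\xspace}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\yi}{\textnormal{\textsc{Yes-Instance}}\xspace}
\newcommand{\noi}{\textnormal{\textsc{No-Instance}}\xspace}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\mset}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rev}{\mathrm{rev}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Hardness of Routing on Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

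\begin{document}
\maketitle

\begin{abstract}
An instance of the Node-Disjoint Paths (\NDP) problem is an undirected $n$-vertex graph with a list of source-destination pairs, and one has to connect as many pairs as possible by paths that share no vertices. Chuzhoy, Kim and Nimavat proved that \NDP and its edge-disjoint variant are $2^{\Omega(\sqrt{\log n})}$-hard to approximate unless $\NP\subseteq\DTIME(n^{O(\log n)})$, even on planar graphs of maximum degree $3$ with all sources on one face.

We give a much shorter proof of both results, with the same hardness factor, complexity assumption and restrictions on the graph. We encode a 3SAT formula as a word, so that the length of its longest $abab$-free subsequence reflects the number of satisfiable clauses. A single recursive rule then turns the word into a subgraph of a wall. The only outside results that we use are the PCP theorem, Menger's theorem and the Jordan curve theorem.
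\end{abstract}

\section{Introduction}\label{sec: intro}

This paper concerns the Node-Disjoint Paths (\NDP) problem. Its input is an undirected $n$-vertex graph $G$ and a set $\mset$ of \emph{demand pairs} $(s,t)$ of vertices. We call $s$ the \emph{source} and $t$ the \emph{destination} of the pair, and both are \emph{terminals}. A path \emph{routes} the pair if it connects $s$ to $t$. A solution is a set of node-disjoint paths that route distinct demand pairs, and we look for a largest solution. In the Edge-Disjoint Paths (\EDP) problem the paths only have to be edge-disjoint.

For a constant number of demand pairs, \NDP is solvable in polynomial time~\cite{RS95}. In general, both problems have $O(\sqrt n)$-approximation algorithms~\cite{KS04,CKS06}. For \NDP the ratio improves to $\tilde O(n^{9/19})$ on planar graphs~\cite{CKL16} and to $\tilde O(n^{1/4})$ on grids~\cite{CK15}. On the negative side, the hardness factor stood at roughly $\sqrt{\log n}$~\cite{AZ06,ACGKTZ10} until Chuzhoy, Kim and Nimavat~\cite{CKN17} raised it to $2^{\Omega(\sqrt{\log n})}$, using sub-cubic planar graphs with all sources on one face.

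The same authors later obtained the larger factor $2^{\Omega(\log^{1-\eps}n)}$, for every constant $\eps>0$, on grids and walls~\cite{CKN21}. That proof uses parallel repetition and a Cook-type reduction. It assumes $\NP\not\subseteq\mathsf{RTIME}(n^{\poly\log n})$ and places the sources far from the boundary, so it does not imply the result of~\cite{CKN17}. In fact, on a full grid with the sources on its boundary, \NDP has a randomized $2^{O(\sqrt{\log n}\log\log n)}$-approximation~\cite{CKN18}. We know of no proof of the result of~\cite{CKN17} other than the original one.

\paragraph{Our Results and Techniques.}
We give a new proof of the two main theorems of~\cite{CKN17}.

\begin{theorem}\label{thm: main}
Assume that $\NP\not\subseteq\DTIME(n^{O(\log n)})$. Then for some constant $\gamma>0$, \NDP has no polynomial-time $2^{\gamma\sqrt{\log n}}$-approximation algorithm, even on planar graphs of maximum degree $3$ in which the boundary of one face contains all sources.
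\end{theorem}

\begin{theorem}\label{thm: main-EDP}
Theorem~\ref{thm: main} also holds with \EDP in place of \NDP.
\end{theorem}

Here is the idea. Place the sources on the left side of a wall, and cut several vertical slits in the wall, which we call \emph{barriers}. Put each destination next to a barrier, and label its source with the name of that barrier. Read from top to bottom, the labels form a word. By planarity, the labels of the routed pairs contain no subsequence $abab$. Conversely, pairs whose labels are suitably nested can all be routed, by paths that move from left to right and pass the barriers one at a time. A short reduction from 3SAT shows that it is hard to tell whether a word has a long nested subsequence, or whether all its $abab$-free subsequences are shorter by a constant factor.

To amplify this gap, we replace every destination by $c$ small copies of the whole picture, and repeat for $d=\Theta(\log m)$ levels, where $m$ is the number of clauses. A path can now slip between a destination and its barrier. However, the number of paths that can do so at a given destination is at most the length of one small copy, and this is negligible once $c=2^{\Theta(d)}$ is large enough. The result is a gap of $2^{\Omega(d)}$ in a graph of size $2^{O(d^2)}$.

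\paragraph{Relation to Earlier Proofs.}
The plan of amplifying a constant gap by nesting boxes in a grid with deleted segments, with many copies of each box side by side, is due to~\cite{CKN17}. We also adapt three of its arguments, and prove all that we need here. These are: replicating the clauses so that only a few copies of each can cheat (Lemma~6.8 there); joining destinations to the deleted segments by short lines, and selecting paths that avoid each other's lines (Lemma~6.4); and routing across a rectangle by Menger's theorem (Claim~5.3). Leading a bundle of paths past the destinations one after another goes back to~\cite{CS78,CK15}. The $abab$-free words correspond to the non-crossing partitions of~\cite{Kre72}. The related problem of finding a longest $aba$-free subsequence is known to be APX-hard~\cite{DS21}; we do not use this.

What is new is that the entire formula is expressed through the single forbidden pattern $abab$, before any graph is built. This removes most of the original proof.
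\begin{itemize}
\item The graph has no variable or clause gadgets. In~\cite{CKN17}, the variable gadgets, the clause gadgets and their consistency need three separate topological arguments, and an assignment is decoded inside the induction. Here there is one topological argument, followed by a linear recurrence.
\item Each source lies in the row of its destination, and all paths are routed by one rule. We need no families of instantiations, no snakes, and no step that swaps two bundles of paths.
\item The graph is sub-cubic from the start, and the same instance proves both theorems.
\end{itemize}

\paragraph{Organization.}
After the preliminaries in Section~\ref{sec: prelims}, we construct the word in Section~\ref{sec: word} and the graph in Section~\ref{sec: construction}. Sections~\ref{sec: YI} and~\ref{sec: NI} analyze the two cases of the reduction. The Appendix proves a routine routing claim and deduces Theorem~\ref{thm: main-EDP}.

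\section{Preliminaries}\label{sec: prelims}

We write $[r]=\{1,\ldots,r\}$, and logarithms are to base $2$. The \emph{grid} of height $H$ and length $L$ has a vertex $v(y,x)$ for each row $y\in[H]$ and column $x\in[L]$. Rows are numbered from the top and columns from the left. Horizontal edges join $v(y,x)$ to $v(y,x+1)$, and vertical edges join $v(y,x)$ to $v(y+1,x)$. The \emph{wall} is the spanning subgraph of the grid that keeps all horizontal edges, and keeps the edge from $v(y,x)$ to $v(y+1,x)$ iff $x+y$ is even. Each vertex of the wall is incident to at most one vertical edge, so its degree is at most $3$.

A \emph{rectangle} is the set of vertices that lie in some consecutive rows and some consecutive columns. Its \emph{height} and \emph{length} are the numbers of these rows and columns. Planarity enters the analysis only through the following standard consequence of the Jordan curve theorem.

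\begin{observation}\label{obs: jordan}
Let $u_1,u_2,u_3,u_4$ be distinct vertices that appear in this circular order on the boundary cycle of a rectangle $R$ of the grid. Then every $u_1$--$u_3$ path inside $R$ shares a vertex with every $u_2$--$u_4$ path inside $R$.
\end{observation}

In a \emph{3SAT formula}, each clause is a disjunction of three literals on three distinct variables. Such a formula is a \yi if it is satisfiable. It is a \noi, with respect to a parameter $\eps$, if every assignment satisfies at most a $(1-\eps)$-fraction of the clauses. We start from the usual gap form of the PCP theorem.

\begin{theorem}[\cite{AS98,ALMSS98}; see also \cite{Fei98}]\label{thm: PCP}
For some constant $0<\eps<1$, telling whether a given 3SAT formula is a \yi or a \noi is $\NP$-hard.
\end{theorem}

From now on we fix this $\eps$, and a 3SAT formula $\phi$ with $m$ clauses over variables $x_1,\ldots,x_\nu$, each of which appears in some clause.

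\section{The Word Instance}\label{sec: word}

This section contains the only part of the argument that looks inside the formula.

\begin{definition}
Let $w=w_1\cdots w_\ell$ be a word over the alphabet $[q]$, and let $I\subseteq[\ell]$ be a set of positions.
\begin{itemize}
\item $I$ is \emph{nested} iff it contains no $p_1<p_2<p_3$ with $w_{p_1}=w_{p_3}<w_{p_2}$.
\item $I$ is \emph{non-crossing} iff it contains no $p_1<p_2<p_3<p_4$ with $w_{p_1}=w_{p_3}\neq w_{p_2}=w_{p_4}$.
\end{itemize}
\end{definition}

Let $h=\lceil 24/\eps\rceil$, $\delta=\eps/4$, $q=hm$ and $\ell=6q$.

\begin{theorem}\label{thm: word}
Given $\phi$, we can construct in polynomial time a word $w$ of length $\ell$ over $[q]$, such that:
\begin{itemize}
\item if $\phi$ is a \yi, then $w$ has a nested set of $\ell/3$ positions; and
\item if $\phi$ is a \noi, then every non-crossing set has at most $(1-\delta)\ell/3$ positions.
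\end{itemize}
\end{theorem}

\begin{proof}
Let $\phi'$ be the conjunction of $h$ copies of $\phi$ on disjoint sets of variables, and let $x_j^r$ be the variable that replaces $x_j$ in the $r$th copy. Number the clauses of $\phi'$ arbitrarily by $1,\ldots,q$. These numbers are our letters.

For a variable $x$ of $\phi'$, let $T_x$ be the word that lists the clauses containing the literal $x$ in increasing order. Define $F_x$ in the same way for the literal $\neg x$. The \emph{block} of $x$ is
\[
U(x)=T_x^{\rev}\,F_x^{\rev}\,T_x\,F_x,
\]
where $\rev$ denotes reversal. For example, if $T_x=14$ and $F_x=23$, then $U(x)=41\,32\,14\,23$. We set
\[
w=U(x_1^1)\cdots U(x_1^h)\;\;U(x_2^1)\cdots U(x_2^h)\;\cdots\;U(x_\nu^1)\cdots U(x_\nu^h).
\]
Each letter occurs in three blocks, twice in each, so the length of $w$ is $6q=\ell$.

\medskip\noindent\textbf{Yes-Instance.}
Fix a satisfying assignment of $\phi'$. For each clause, choose one true literal, and put in $I$ the two occurrences of the clause in the block of that literal's variable. Then $|I|=2q=\ell/3$. The selected positions of a block $U(x)$ all lie in $T_x^{\rev}$ and $T_x$, or they all lie in $F_x^{\rev}$ and $F_x$. In both cases, only smaller letters are selected between the two selected occurrences of a letter. So $I$ is nested.

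\medskip\noindent\textbf{No-Instance.}
Let $I$ be non-crossing. Call a letter \emph{doubled} if $I$ contains both of its occurrences in some block, and \emph{split} if $I$ contains occurrences of it in two different blocks. A letter that is neither contributes at most one position to $I$. A letter that is not split contributes at most two, and any letter contributes at most six. Hence
\[
|I|\le q+\#\{\text{doubled letters}\}+4\cdot\#\{\text{split letters}\}.
\]

A letter $a$ of $T_x$ and a letter $b$ of $F_x$ are distinct, and they occur in $U(x)$ in the order $abab$. So they cannot both be doubled in $U(x)$. Set $x$ to true iff some letter of $T_x$ is doubled in $U(x)$. This assignment satisfies every doubled clause. It satisfies at most $(1-\eps)m$ clauses in each copy of $\phi$, so at most $(1-\eps)q$ letters are doubled.

Next, fix a clause $C$ of $\phi$ and two of its variables $x_j,x_{j'}$ with $j<j'$. There are $3m$ such choices. For at most one $r$ does $I$ contain occurrences of the $r$th copy of $C$ in both $U(x_j^r)$ and $U(x_{j'}^r)$. Indeed, for $r<r'$ the blocks $U(x_j^r),U(x_j^{r'}),U(x_{j'}^r),U(x_{j'}^{r'})$ appear in this order, so two such copies would form the pattern $abab$. Therefore at most $3m$ letters are split.

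Since $12m\le\eps q/2$, we get $|I|\le q+(1-\eps)q+12m\le(2-\eps/2)q=(1-\delta)\ell/3$.
\end{proof}

\section{The Full Construction}\label{sec: construction}

We now turn the word $w$ of Theorem~\ref{thm: word} into an instance $(G,\mset)$ of \NDP.

\paragraph{Parameters.}
Let
\[
d=\lceil\log q\rceil,\qquad c=12^{d+1}q,\qquad k=c\ell .
\]
For $0\le i\le d$, a \emph{level-$i$ box} will be a rectangle of height $H_i$ and length $L_i$, where
\[
H_0=L_0=1,\qquad H_{i+1}=3kH_i,\qquad L_{i+1}=q\,(2H_{i+1}+L_i+1).
\]
By induction,
\begin{equation}\label{eq: length}
L_i<3qH_i=3q(3k)^i .
\end{equation}
Indeed, if this holds for $i$, then $L_i+1\le 3qH_i<H_{i+1}$, and so $L_{i+1}<3qH_{i+1}$.

We start with the wall of height $H_d$ and length $L_d$. Its whole vertex set is the only level-$d$ box. The remaining boxes are defined by the following rule.

\paragraph{Level-$(i+1)$ Boxes.}
Let $B$ be a level-$(i+1)$ box (see Figure~\ref{fig: box}).
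\begin{itemize}
\item \textbf{(Rows).} Divide the rows of $B$ into a top, a middle and a bottom third, with $kH_i$ rows each. Divide the middle third into $k=c\ell$ \emph{bands} of $H_i$ consecutive rows. The top $c$ bands belong to position $1$ of $w$, the next $c$ bands to position $2$, and so on.

\item \textbf{(Columns).} Divide $B$ from left to right into $q$ rectangles of length $2H_{i+1}+L_i+1$, one for each letter $a=1,\ldots,q$. In the $a$th rectangle, the first $2H_{i+1}$ columns form \emph{shifter $a$}, the next $L_i$ columns form \emph{strip $a$}, and the middle third of the last column is \emph{barrier $a$}.

\item \textbf{(Children).} For each position $p\in[\ell]$ and each of its $c$ bands, the intersection of the band with strip $w_p$ is a level-$i$ box. We call it a \emph{child} of $B$, with position $p$ and letter $w_p$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.52cm,y=0.4cm,font=\small]
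\fill[gray!12] (0,0) rectangle (8,12);
\fill[gray!12] (11.4,0) rectangle (19.4,12);
\draw (0,0) rectangle (22.8,12);
\draw[dotted] (0,4)--(22.8,4);
\draw[dotted] (0,8)--(22.8,8);
\foreach \y in {4,6} {\draw[fill=gray!50] (8,\y) rectangle +(3,1);}
\foreach \y in {5,7} {\draw[fill=gray!50] (19.4,\y) rectangle +(3,1);}
\fill (11,4) rectangle (11.4,8);
\fill (22.4,4) rectangle (22.8,8);
\draw[very thick,blue,->] (0,7.5)--(1,7.5)--(7,11.5)--(12.4,11.5)--(18.4,7.5)--(19.4,7.5);
\draw[very thick,blue,->] (0,6.5)--(8,6.5);
\draw[very thick,blue,->] (0,5.5)--(1,5.5)--(7,1.5)--(12.4,1.5)--(18.4,5.5)--(19.4,5.5);
\node[left] at (0,7.5) {$2$};
\node[left] at (0,6.5) {$1$};
\node[left] at (0,5.5) {$2$};
\node[left] at (0,4.5) {$1$};
\node[below] at (4,0) {shifter $1$};
\node[below] at (9.5,0) {strip $1$};
\node[below] at (15.4,0) {shifter $2$};
\node[below] at (20.9,0) {strip $2$};
\end{tikzpicture}
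\caption{A box for the toy word $2121$ with $c=1$, not to scale. The children are dark gray and the barriers are black. The arrows show the routing of Section~\ref{sec: YI} for the nested set $\{1,2,3\}$.\label{fig: box}}
\end{figure}

\paragraph{The Graph and the Demand Pairs.}
The graph $G$ is obtained from the wall by deleting the vertices of all barriers of all boxes. Each of the $k^d$ level-$0$ boxes is a single vertex $t$. For each such $t$ we add to $\mset$ the pair $(s,t)$, where $s$ is the leftmost vertex of the wall in the row of $t$. This is the entire construction.

The children of a box occupy disjoint sets of rows and avoid its barriers. It follows that different demand pairs lie in different rows, and that the only deleted vertices of a box outside its children are its own barriers. In particular, no terminal is deleted. The graph $G$ is planar, its maximum degree is $3$, and all sources lie on the boundary of its outer face.

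\paragraph{The Hardness Gap.}
Theorems~\ref{thm: yi} and~\ref{thm: ni} below show that the optimum of $(G,\mset)$ is at least $(k/3)^d$ for a \yi, and at most $2(1-\delta)^d(k/3)^d$ for a \noi. Let us deduce Theorem~\ref{thm: main} from these bounds. Their ratio is at least $2^{\delta d-1}$. Since $q\le 2^d$, we have $3k=216\cdot 12^dq^2\le 2^{14d}$. By~\eqref{eq: length}, the number of vertices of $G$ is
\[
n\le H_dL_d\le 3q(3k)^{2d}\le 2^{31d^2}=m^{O(\log m)},
\]
and the instance can be built deterministically in time $m^{O(\log m)}$.

Let $\gamma=\delta/12$. We may assume that $d>2/\delta$, as otherwise $\phi$ has constant size. Then
\[
2^{\gamma\sqrt{\log n}}\le 2^{\delta d/2}<2^{\delta d-1}.
\]
A polynomial-time $2^{\gamma\sqrt{\log n}}$-approximation algorithm, run on $(G,\mset)$, would therefore tell a \yi from a \noi in time $m^{O(\log m)}$. By Theorem~\ref{thm: PCP}, this would give $\NP\subseteq\DTIME(n^{O(\log n)})$.

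\section{Yes-Instance Analysis}\label{sec: YI}

\begin{theorem}\label{thm: yi}
If $\phi$ is a \yi, then $(G,\mset)$ has a solution that routes $(k/3)^d$ demand pairs.
\end{theorem}

A shifter can move a set of paths to any rows that we wish, provided that their order is kept. This is the content of the next claim, which is proved in Appendix~\ref{sec: shifter}.

\begin{claim}\label{claim: shifter}
Let $R$ be a rectangle of height $H$ and length $2H$. Let $A$ and $A'$ be sets of $r$ vertices in its first and its last column, respectively. Then the wall contains $r$ node-disjoint paths inside $R$ that connect, for each $j\in[r]$, the $j$th vertex of $A$ from the top to the $j$th vertex of $A'$ from the top.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm: yi}]
Fix a nested set $I$ of $\ell/3$ positions of $w$. We prove the following statement by induction on $i$. For $i=d$ it is the theorem.
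\begin{quote}
Every level-$i$ box $B$ contains $(k/3)^i$ node-disjoint paths of $G$, each of which connects a destination to the leftmost vertex of $B$ in the same row.
\end{quote}
For $i=0$ we take the one-vertex path. Now let $B$ be a level-$(i+1)$ box. Apply the induction hypothesis to the $c|I|=k/3$ children of $B$ whose positions are in $I$, and let $D$ be the set of the $(k/3)^{i+1}$ destinations that the resulting paths serve. For $t\in D$, let $y_0(t)$ be the row of $t$, and let $\lambda(t)$ be the letter of the child containing $t$.

For each letter $a$, we first choose the rows in which the paths will leave shifter $a$. List the set $D_a=\{t\in D\mid\lambda(t)\ge a\}$ from top to bottom. Since $I$ is nested, no destination with a larger letter lies between two destinations with letter $a$. So the list consists of three consecutive groups, possibly empty: an upper group, the destinations with letter $a$, and a lower group. For $t\in D_a$, let
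\[
y_a(t)=\begin{cases}
y_0(t)-kH_i & \text{if $t$ is in the upper group,}\\
y_0(t) & \text{if $\lambda(t)=a$,}\\
y_0(t)+kH_i & \text{if $t$ is in the lower group.}
\end{cases}
\]
The three groups are thus sent to the top, the middle and the bottom third of $B$. Hence $y_a$ is injective and keeps the top-to-bottom order of $D_a$. The same is true of $y_{a-1}$ on $D_a$. No vertex of a shifter is deleted, so Claim~\ref{claim: shifter} gives node-disjoint paths across shifter $a$, one for each $t\in D_a$, leading from row $y_{a-1}(t)$ in its first column to row $y_a(t)$ in its last column.

The path for $t\in D$ starts in row $y_0(t)$ of the first column of $B$, and crosses shifters $1,\ldots,\lambda(t)$ along these paths. After a shifter $a<\lambda(t)$, it runs along row $y_a(t)$ to shifter $a+1$. This row lies outside the middle third of $B$, so it meets no child and no barrier. After shifter $\lambda(t)$, the path is back in the row of $t$. It steps to the right, into the child that contains $t$, and follows the path given by the induction hypothesis.

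These paths are disjoint inside the shifters and inside the children. Between two consecutive shifters they use distinct rows. So they are node-disjoint.
\end{proof}

\section{No-Instance Analysis}\label{sec: NI}

\begin{theorem}\label{thm: ni}
If $\phi$ is a \noi, then every solution $\pset$ to $(G,\mset)$ has $|\pset|\le 2(1-\delta)^d(k/3)^d$.
\end{theorem}

Fix a solution $\pset$, and consider a level-$(i+1)$ box $B$. For a position $p\in[\ell]$, let $\pset_p$ be the set of paths of $\pset$ whose destinations lie in the $c$ children of $B$ with position $p$. We say that $p$ is \emph{heavy} for $B$ iff $|\pset_p|>8L_i$.

\begin{lemma}\label{lem: heavy}
The set of positions that are heavy for $B$ is non-crossing.
\end{lemma}

\begin{proof}
Suppose that $p_1<p_2<p_3<p_4$ are heavy, with $w_{p_1}=w_{p_3}=a$, $w_{p_2}=w_{p_4}=b$ and $a\ne b$. We work in the full grid of height $H_d$ and length $L_d$, which contains both $G$ and the deleted vertices. In this grid each barrier is a vertical path, and no path of $\pset$ meets it.

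For each $j\in[4]$, choose $P_j\in\pset_{p_j}$ uniformly and independently at random. Let $s_j$ be its source, and let $Q_j$ be the horizontal grid path from its destination to barrier $w_{p_j}$ of $B$. Apart from its last vertex, which is not in $G$, the path $Q_j$ lies in one row of strip $w_{p_j}$. So it contains at most $L_i$ vertices of $G$, and it meets at most $L_i$ paths of $\pset$. For $j\neq j'$, the probability that $Q_j$ meets $P_{j'}$ is therefore at most $L_i/|\pset_{p_{j'}}|<1/8$. There are eight ordered pairs $(j,j')$ of opposite parity, so we can fix a choice in which $Q_j$ and $P_{j'}$ are disjoint for all of them.

Consider the two connected subgraphs
\[
K=P_1\cup Q_1\cup(\text{barrier }a)\cup Q_3\cup P_3,\qquad
K'=P_2\cup Q_2\cup(\text{barrier }b)\cup Q_4\cup P_4
\]
of the grid. They are node-disjoint. Indeed, the paths $P_j$ avoid each other and the barriers. By our choice, they also avoid the paths $Q_{j'}$ of the other subgraph. Finally, $Q_1$, $Q_3$ and barrier $a$ share no column with $Q_2$, $Q_4$ and barrier $b$.

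Each source lies in the row of its destination, so $s_1,s_2,s_3,s_4$ appear in this order on the first column of the grid. But $K$ contains an $s_1$--$s_3$ path and $K'$ contains an $s_2$--$s_4$ path, which contradicts Observation~\ref{obs: jordan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ni}]
Let $\beta=(1-\delta)/3$, so that $1/4\le\beta<1$. A level-$i$ box contains the destinations of $k^i$ demand pairs. Let $f_i$ be the largest fraction of these pairs that $\pset$ routes, over all level-$i$ boxes. Then $f_0\le1$ and $|\pset|=f_dk^d$.

By Lemma~\ref{lem: heavy} and Theorem~\ref{thm: word}, at most $\beta\ell$ positions are heavy for any level-$(i+1)$ box. Each of them accounts for at most $cf_ik^i$ paths, and every other position accounts for at most $8L_i$ paths. Hence
\[
f_{i+1}k^{i+1}\le\beta\ell\cdot cf_ik^i+\ell\cdot 8L_i .
\]
Dividing by $k^{i+1}=c\ell k^i$ and using~\eqref{eq: length}, we get
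\[
f_{i+1}\le\beta f_i+\frac{24q\cdot 3^i}{c}.
\]
Since $c=12^{d+1}q$, it follows that
\[
f_d\le\beta^d+\frac{24q}{c}\sum_{i=0}^{d-1}3^i\le\beta^d+\frac{12q\cdot3^d}{c}=\beta^d+4^{-d}\le2\beta^d. \qedhere
\]
\end{proof}

\appendix
\section*{Appendix}

\section{Proof Omitted from Section~\ref{sec: YI}}\label{sec: shifter}

\begin{proof}[Proof of Claim~\ref{claim: shifter}]
Split the columns of $R$ into $H\ge r$ pairs of consecutive columns. Each pair induces a connected subgraph of the wall that meets every row of $R$, because it has a horizontal edge in each row and a vertical edge between any two consecutive rows.

A set of fewer than $r$ vertices misses one of these pairs of columns. It also misses some row of $R$ that starts in $A$, and some row of $R$ that ends in $A'$. So it does not separate $A$ from $A'$ inside $R$. By Menger's theorem, $R$ contains $r$ node-disjoint $A$--$A'$ paths of the wall. By Observation~\ref{obs: jordan}, no two of them can reverse their top-to-bottom order between the first and the last column.
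\end{proof}

\section{Hardness of \EDP}\label{sec: EDP}

\begin{proof}[Proof of Theorem~\ref{thm: main-EDP}]
We use the same instance $(G,\mset)$. Its terminals are all distinct, and each has degree at most $2$ in $G$: a source has no left neighbor, and the right neighbor of a destination belongs to a barrier of the level-$1$ box containing it.

Suppose that two edge-disjoint paths route different demand pairs and share a vertex $v$. If $v$ is an inner vertex of both, then its degree is at least $4$. Otherwise, $v$ is a terminal of one path and an inner vertex of the other, so its degree is at least $3$. Both cases are impossible. Thus \EDP and \NDP have the same solutions on $(G,\mset)$, and the argument at the end of Section~\ref{sec: construction} applies to \EDP unchanged.
\end{proof}

\end{document}
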